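\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\one}{\mathbf{1}}

\title{Online Buffer Minimization with Bipartite and Sparse Conflicts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the \emph{buffer minimization problem with conflicts}, introduced in 2001 by Chrobak, Csirik, Imreh, Noga, Sgall and Woeginger~\cite{CCINSW}. The $n$ vertices of a graph are processors, and adjacent processors cannot run at the same time. Work arrives online and waits in the buffer of its processor. The objective is to minimize the largest backlog that any buffer ever holds. Every graph is known to have a finite competitive ratio, and cliques have ratio $\Theta(\log n)$. To our knowledge, no larger lower bound has been published for any graph.

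Our first set of results shows that the worst-case competitive ratio on \emph{bipartite} graphs, and more generally on perfect graphs, is $n^{\Theta(1)}$. Our main result is an $\Omega(n^{1/3})$ lower bound on an explicit bipartite graph, which holds for randomized algorithms. We complement it with a deterministic algorithm that is $O(n)$-competitive on bipartite graphs and $O(n^2)$-competitive on perfect graphs.

Our second result shows that sparse conflicts do not allow a polynomial ratio. There are graphs of \emph{maximum degree three} on which every randomized algorithm has ratio $2^{\Omega(n/\log n)}$. This is tight up to logarithmic factors in the exponent, since our algorithm is $2^{O(n\log n)}$-competitive on every graph.
\end{abstract}

\section{Introduction}

Processors that share a resource often cannot be active together. Nearby wireless transmitters interfere, two connections in a switch cannot use the same port, and two tasks cannot hold the same lock. Work that reaches a blocked processor has to be stored. The memory that such a system needs therefore depends on how well its scheduler resolves conflicts without knowing future demand.

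Chrobak, Csirik, Imreh, Noga, Sgall and Woeginger~\cite{CCINSW} formalized this as the buffer minimization problem with conflicts. They proved that every conflict graph has a finite competitive ratio, and that the ratio of the clique on $n$ vertices is the harmonic number $H_n$. They left open how the ratio grows with $n$ on general graphs. Their bounds neither rule out a logarithmic ratio for all graphs nor give a polynomial one. We show that the ratio is polynomial in the worst case for bipartite graphs, and nearly exponential for graphs of maximum degree three.

\subparagraph{Buffer Minimization.}
A \emph{conflict graph} $G=(V,E)$ on $n$ vertices is known in advance. Let $P\subseteq[0,1]^V$ be its \emph{stable set polytope}, the convex hull of the indicator vectors $\chi_I$ of the independent sets $I$ of $G$. An input $\sigma$ is a finite sequence of tasks. Each task has a release time, a vertex and a positive size, and is revealed at its release time. A schedule chooses a rate vector $r(t)\in P$ at each time $t\ge0$. If $a(t)\in\R^V$ is the total work released up to and including time $t$, then the \emph{backlog} is
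\[
q(t)=a(t)-\int_0^t r(s)\,ds ,
\]
and it must remain nonnegative. The cost of the schedule is $\sup_t\|q(t)\|_\infty$.

Fractional rates represent time sharing and are only a convenience. The work that a schedule does in a short interval can be done in the next short interval by running one independent set at a time, which changes the cost by arbitrarily little.

\subparagraph{Competitive Ratio.}
Let $\OPT_\sigma$ be the optimal offline cost of $\sigma$. An online algorithm is \emph{$\rho$-competitive} on $G$ if its cost on every $\sigma$ is at most $\rho\cdot\OPT_\sigma+c$, where $c$ does not depend on $\sigma$. For a randomized algorithm we use the expected cost against an oblivious adversary. Running time is not restricted. Our upper bounds hold with $c=0$, and our lower bounds hold for every $c$.

\subsection{Related Work}

\subparagraph{Buffer Minimization.}
Besides the results above, Chrobak et al.~\cite{CCINSW} determine the ratio of complete multipartite graphs and give a $(1+D/2)$-competitive algorithm for trees of diameter $D$. They also study graphs with at most four vertices and prove that the offline problem is hard to approximate. H\"ohne and van Stee~\cite{HvS} study paths, including tight bounds for short paths and the effect of extra speed. The largest published lower bound that we know of for an $n$-vertex graph is the bound $H_n$ for cliques.

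\subparagraph{Cup Games and Queueing.}
The clique case is closely related to the cup game, whose optimal backlog is $\Theta(\log n)$~\cite{DS,ABFGGP}. Kuszmaul and Westover~\cite{KW} show that the backlog becomes $\Theta(n)$ if the adversary may change the number of processors in every round. In our problem the set of allowed rates never changes. In queueing theory, the max-weight policy of Tassiulas and Ephremides~\cite{TE} stabilizes stochastic arrivals that lie strictly inside the capacity region, and Andrews, Jung and Stolyar~\cite{AJS} prove its stability under adversarial arrivals. Competitive analysis must also cover inputs that use the full capacity of the system, and our hard inputs are of this kind.

\subsection{Our results}

\subparagraph{Bipartite and Perfect Graphs.}
We begin with an upper bound, which is a quantitative form of the finiteness theorem of~\cite{CCINSW}. Let $\kappa(G)$ be the least integer $\kappa$ such that $P$ is described by inequalities $\ip{a}{x}\le b$ with $a\in\Z^V$, $b\in\Z$ and $\|a\|_1\le\kappa$.

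\begin{theorem}\label{thm:upper}
Every $n$-vertex graph $G$ has a deterministic $O(n\,\kappa(G))$-competitive algorithm. In particular, the ratio is $O(n)$ on bipartite graphs, $O(n^2)$ on perfect graphs and on line graphs, and $2^{O(n\log n)}$ on all graphs.
\end{theorem}

Our main result is that polynomial growth is unavoidable on bipartite graphs.

\begin{theorem}\label{thm:bipartite}
For every $n$ there is an $n$-vertex bipartite graph on which every deterministic or randomized online algorithm has competitive ratio $\Omega(n^{1/3})$.
\end{theorem}

\subparagraph{Bounded-Degree Graphs.}
The polynomial bounds of Theorem~\ref{thm:upper} do not extend to all graphs, even if each processor has at most three conflicts.

\begin{theorem}\label{thm:subcubic}
For every sufficiently large $n$ there is an $n$-vertex graph of maximum degree three on which every deterministic or randomized online algorithm has competitive ratio $2^{\Omega(n/\log n)}$.
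\end{theorem}

\subsection{Technical Overview}

\subparagraph{The Algorithm.}
The algorithm follows an offline schedule that it cannot see. It keeps its lag behind that schedule inside a large multiple of $P$. Its own backlog determines the lag up to an error of $\OPT_\sigma$ in each coordinate. The algorithm writes its estimate of the lag as a combination of at most $n+1$ independent sets and runs the set of largest weight. This weight is large enough to absorb the error in every inequality of $P$.

\subparagraph{A Criterion for Lower Bounds.}
Suppose that two points $\mu^0,\mu^1\in P$ are within distance $1/T$. An offline schedule with constant buffers can run at either rate for time $T$ before the input reveals which one it chose. If both points maximize a weight vector $\theta$, the online algorithm cannot gain on the offline schedule in direction $\theta$ during this time. It must also err in direction $\mu^1-\mu^0$ for one of the two choices. We show that these errors accumulate when $\theta$ can be moved along a long, slowly bending sequence of such weight vectors. This is a polyhedral version of a known pursuit phenomenon: a pursuer with noisy observations falls behind an equally fast target that hides small sideways moves. It appears, for example, in the hunter and rabbit problem~\cite{IMO}.

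\subparagraph{The Two Graphs.}
Our bipartite graph joins two planar grids by the offsets $(j,j^2)$. The offsets are in convex position, so each of them defines a matching that can be made tight while all other edges stay slack. Lattice vectors in convex position play a similar role in lower bounds for shortcuts and distance preservers~\cite{Hesse,CE}. The weight vectors are obtained by sliding a smooth bump along the parabola.

Our graph of degree three encodes a circuit that squares an $m$-bit integer $t$, through the reduction of Feige et al.~\cite{FGLSS}. The circuit is evaluated on secret shares, as in~\cite{IKOS,GMO}, and its outputs are masked by random integers. As a result, the rate vectors that represent $t$ and $t+1$ differ by only $O(2^{-m})$ at every vertex.

\subsection{Open Problems}
We do not determine the exact exponent for bipartite graphs, which lies between $1/3$ and $1$. For general graphs, our bounds differ by a factor of $O(\log^2 n)$ in the exponent. Our bipartite graph has degree $\Theta(n^{1/3})$, and we do not know whether a polynomial lower bound holds for bipartite graphs of bounded degree. The case of planar graphs is also left open.

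\section{Bipartite and Perfect Conflict Graphs}

\subsection{Preliminaries}

For $R\ge0$, let $RP=\{Rx: x\in P\}$. Convexity gives $RP+R'P=(R+R')P$. The polytope $P$ is \emph{down-closed}: if $0\le y\le x$ and $x\in P$, then $y\in P$. Hence deleting tasks from an input does not increase its optimal cost. The problem is invariant under multiplying all sizes and times by the same factor. We write $\one$ for the all-ones vector. To \emph{release} a vector $u\ge0$ means to release a task of size $u_v$ at every vertex $v$ with $u_v>0$.

We use the following standard descriptions of $P$; see~\cite{Schrijver}. Together with $0\le x\le\one$, it suffices to take:
\begin{itemize}
\item the inequalities $x_u+x_v\le1$ for $uv\in E$, if $G$ is bipartite;
\item the inequalities $\sum_{v\in K}x_v\le1$ for all cliques $K$, if $G$ is perfect~\cite{Chvatal};
\item the degree and odd-set inequalities of the matching polytope, which have $0/1$ coefficients and integer right-hand sides, if $G$ is a line graph~\cite{Edmonds}.
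\end{itemize}

\begin{observation}\label{obs:kappa}
We have $\kappa(G)\le2$ for bipartite graphs, $\kappa(G)\le n$ for perfect graphs and line graphs, and $\kappa(G)\le n!$ for all graphs.
\end{observation}
\begin{proof}
Only the last bound needs an argument. The polytope $P$ is full-dimensional, so each facet contains $n$ affinely independent $0/1$ points. It therefore has a normal vector whose entries are, up to sign, minors of order $n-1$ of a matrix with entries in $\{-1,0,1\}$. Each such minor is an integer of absolute value at most $(n-1)!$. The right-hand side is an integer because the facet contains a $0/1$ point.
\end{proof}

\subsection{An $O(n\kappa)$-Competitive Algorithm}

Let $\kappa=\kappa(G)$ and $R=(n+1)(\kappa+1)$. We first assume that a bound $B\ge\OPT_\sigma$ is known. After scaling, we may take $B=1$.

\subparagraph{Algorithm \texttt{Heaviest-Set}.}
At every integer time $k\ge0$, the algorithm does the following.
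\begin{enumerate}
\item Set $y_v=\max\{q_v(k)-1,\,0\}$ for each $v\in V$.
\item Write $y=\sum_J\lambda_J\chi_J$, using at most $n+1$ independent sets $J$ with weights $\lambda_J\ge0$ and $\sum_J\lambda_J=R$. The empty set is allowed.
\item Run a set $I$ of largest weight during $[k,k+1)$.
\end{enumerate}
By Carath\'eodory's theorem, step 2 is possible whenever $y\in RP$.

\subparagraph{Analysis.}
Lemma~\ref{lem:known} shows that this condition always holds, and bounds the backlog.

\begin{lemma}\label{lem:known}
If $\OPT_\sigma\le B$, then \texttt{Heaviest-Set} is well defined and has cost at most $(R+2)B$.
\end{lemma}
\begin{proof}
Let $B=1$. Fix an offline schedule whose backlog $z(t)$ lies in $[0,1]^V$ at all times. The \emph{lag} $\ell(t)=q(t)-z(t)$ is the work done by this schedule minus the work done by the algorithm. We prove by induction that $\ell(k)\in RP$ for all integers $k\ge0$. Initially $\ell(0)=0$.

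Suppose that $\ell=\ell(k)\in RP$. Since $\ell\ge0$ and $q(k)-\one\le\ell\le q(k)$, we have
\[
0\le y\le\ell\le y+\one .
\]
Thus $y\in RP$, and step 2 is possible. The chosen set has $\lambda_I\ge R/(n+1)=\kappa+1$. Every $v\in I$ has $q_v(k)\ge y_v\ge\lambda_I\ge1$, so there is enough work for step 3.

We claim that $\ell-\chi_I\in(R-1)P$. Take an inequality $\ip{a}{x}\le b$ from the description of $P$ that defines $\kappa$. For an independent set $J$, the slack $s_J=b-\ip{a}{\chi_J}$ is a nonnegative integer. The inequality $\ip{a}{\ell-\chi_I}\le(R-1)b$ is equivalent to
\[
Rb-\ip{a}{\ell}\ge s_I .
\]
If $s_I=0$, this follows from $\ell\in RP$. If $s_I\ge1$, then
\[
Rb-\ip{a}{\ell}\;\ge\;Rb-\ip{a}{y}-\kappa\;=\;\sum_J\lambda_Js_J-\kappa\;\ge\;(\kappa+1)s_I-\kappa\;\ge\;s_I .
\]
This proves the claim. The work done by the offline schedule during $[k,k+1)$ is a point of $P$. Hence $\ell(k+1)\in(R-1)P+P=RP$.

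Finally, for $t\in[k,k+1)$ we have $q(t)=z(t)+\ell(t)\le\one+\ell(k)+\one\le(R+2)\one$.
\end{proof}

The standard doubling technique removes the need to know $B$. The proof of Lemma~\ref{lem:doubling} is given in Appendix~\ref{app:doubling}.

\begin{lemma}\label{lem:doubling}
Suppose that for every $B>0$ some deterministic online algorithm has cost at most $\rho B$ on all inputs with $\OPT_\sigma\le B$. Then there is a deterministic $4\rho$-competitive algorithm.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Lemmas~\ref{lem:known} and~\ref{lem:doubling} give the ratio $4(n+1)(\kappa+1)+8$. The special cases follow from Observation~\ref{obs:kappa}.
\end{proof}

\subsection{A Criterion for Lower Bounds}

The criterion below applies to any conflict graph. We use it again in Section~\ref{sec:subcubic}.

\begin{definition}\label{def:track}
Let $N\ge1$ be an integer and let $C>0$. An \emph{$(N,C)$-track} in $G$ consists of an integer $T\ge1$, vectors $\theta_{-N},\dots,\theta_N\in\R^V$, and points $\mu_i^0,\mu_i^1\in P$ for $|i|<N$, with the following properties.
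\begin{enumerate}
\item[(T1)] $\|\theta_{i+1}-\theta_i\|_1\le C$ for $-N\le i<N$, and $\|\theta_{i+1}-2\theta_i+\theta_{i-1}\|_1\le C/N$ for $|i|<N$.
\item[(T2)] For $|i|<N$, both $\mu_i^0$ and $\mu_i^1$ maximize $\ip{\theta_i}{\cdot}$ over $P$.
\item[(T3)] For $|i|<N$, we have $T\|\mu_i^1-\mu_i^0\|_\infty\le1$ and $T\ip{\theta_{i+1}-\theta_i}{\mu_i^1-\mu_i^0}\ge1$.
\end{enumerate}
\end{definition}

\subparagraph{The Inputs.}
A \emph{track input} releases $\one$ at time $0$ and then runs finitely many consecutive \emph{rounds} of length $T$. A round has a \emph{mode} $i$ with $|i|<N$ and a \emph{bit} $b\in\{0,1\}$. Let $u$ be the coordinatewise minimum of $\mu_i^0$ and $\mu_i^1$. The round releases $u$ at the start of each of its $T$ unit intervals, and releases $T(\mu_i^b-u)$ at its end. It therefore releases $T\mu_i^b$ in total, and nothing depends on $b$ before the round ends.

\begin{lemma}\label{lem:opt}
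Every track input $\sigma$ has $\OPT_\sigma\le2$.
\end{lemma}
\begin{proof}
Run each round at the constant rate $\mu=\mu_i^b$. Suppose that the backlog before the round is $\one$. At time $k+s$ within the round, where $k\in\{0,\dots,T-1\}$ and $0\le s<1$, it equals
\[
\one+(k+1)u-(k+s)\mu .
\]
Since $u\le\mu\le\one$, this is at most $\one+u\le2\cdot\one$. It is at least $\one-T(\mu-u)$, which is nonnegative by (T3). The final release of the round restores the backlog to $\one$.
\end{proof}

\begin{lemma}\label{lem:track}
If $G$ has an $(N,C)$-track, then every deterministic or randomized online algorithm on $G$ has competitive ratio at least $N/(32C)$.
\end{lemma}
\begin{proof}
Let $Q=N/(16C)$, and suppose that some algorithm is $\rho$-competitive with $2\rho<Q$.

We may assume that it is deterministic. Indeed, $P$ is convex, so the expected rates of a randomized algorithm form a deterministic online schedule. The backlog of this schedule is the expected backlog, so its cost is at most the expected cost. Next, multiply all sizes and times by a large factor, run the algorithm, and scale its schedule back. This makes the additive constant smaller than $Q-2\rho$. By Lemma~\ref{lem:opt}, we obtain a deterministic algorithm whose backlog stays in $[0,Q]^V$ on every track input.

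For $q\in[0,Q]^V$, define
\[
F_q(i)=\ip{\theta_i}{q}-\frac{i^2}{8},
\qquad
\Phi(q)=\max_{|i|\le N}F_q(i).
\]
The potential $\Phi$ is bounded on $[0,Q]^V$. We show that every track input can be extended by one round that increases the potential of the algorithm's backlog by at least $5/16$. This gives a contradiction.

Let $q$ be the backlog at the end of the input so far, and let $i$ maximize $F_q$. By (T1),
\[
F_q(\pm N)-F_q(0)\le NCQ-N^2/8<0,
\]
so $|i|<N$. The bound on second differences in (T1) gives
\begin{equation}\label{eq:neighbors}
F_q(i+1)+F_q(i-1)\;\ge\;2F_q(i)-\frac14-\frac{CQ}{N}\;=\;2\Phi(q)-\frac5{16}.
\end{equation}

Append a round of mode $i$. The work done by the algorithm in this round is $Tv$ for some $v\in P$, and $v$ does not depend on the bit $b$. The new backlog is $q+\Delta^b$, where $\Delta^b=T(\mu_i^b-v)$. By (T2), we have $\ip{\theta_i}{\Delta^b}\ge0$ for both bits. Both extensions are track inputs, so $q+\Delta^b\in[0,Q]^V$ and $\|\Delta^b\|_\infty\le Q$. Using (T3) and (T1), we obtain
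\begin{align*}
\ip{\theta_{i+1}}{\Delta^1}+\ip{\theta_{i-1}}{\Delta^0}
&=\ip{\theta_i}{\Delta^1}+\ip{\theta_i}{\Delta^0}
 +\ip{\theta_{i+1}-\theta_i}{\Delta^1-\Delta^0}\\
&\qquad+\ip{\theta_{i+1}-2\theta_i+\theta_{i-1}}{\Delta^0}\\
&\ge 0+0+1-\frac{CQ}{N}=\frac{15}{16}.
\end{align*}
Together with~\eqref{eq:neighbors}, this yields
\[
\Phi(q+\Delta^1)+\Phi(q+\Delta^0)\;\ge\;F_{q+\Delta^1}(i+1)+F_{q+\Delta^0}(i-1)\;\ge\;2\Phi(q)+\frac{10}{16}.
\]
Hence one of the two bits increases $\Phi$ by at least $5/16$.
\end{proof}

\subsection{An $\Omega(n^{1/3})$ Lower Bound for Bipartite Graphs}

\subparagraph{The Graph.}
Let $N\ge2$ be even, and put $d_j=(j,j^2)$ for $|j|\le N$. The two sides of the graph $G_N$ are disjoint copies of the grids
\[
X=\big([-N,2N]\times[0,2N^2]\big)\cap\Z^2,
\qquad
Y=\big([0,N]\times[0,N^2]\big)\cap\Z^2 .
\]
For each $y\in Y$ and $|j|\le N$, join $y$ to the vertex $y+d_j\in X$ by an edge of \emph{type} $j$. The edges of each type form a matching that covers $Y$. We have $|X|\le8N^3$ and $|Y|\le2N^3$.

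\subparagraph{The Weights.}
Let $\varphi(s)=\sin^2(\pi s)$ for $s\in[0,1]$, and let $\varphi(s)=0$ otherwise. Define
\[
\psi(p)=\frac{2}{N^2}\,\varphi\!\left(\frac{p_1}{N}\right)\varphi\!\left(\frac{p_2}{N^2}\right)
\qquad\text{for }p=(p_1,p_2)\in\R^2 .
\]
This function vanishes at all lattice points outside $Y$. For $|i|\le N$, set
\[
\theta_i(x)=\psi(x-d_i)\quad(x\in X),
\qquad
\theta_i(y)=\psi(y)\quad(y\in Y).
\]

\begin{lemma}\label{lem:smooth}
The vectors $\theta_i$ satisfy (T1) with $C=2320$.
\end{lemma}
\begin{proof}
The function $\varphi$ is continuously differentiable and has a Lipschitz derivative. It satisfies $|\varphi|\le1$, $|\varphi'|\le\pi$, and $|\varphi''|\le2\pi^2$ except at $0$ and $1$. Fix $x\in X$. For real $\tau\in[-N,N]$, let
\[
g(\tau)=\varphi(\alpha(\tau))\,\varphi(\beta(\tau)),
\qquad
\alpha(\tau)=\frac{x_1-\tau}{N},
\qquad
\beta(\tau)=\frac{x_2-\tau^2}{N^2}.
\]
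Then $\theta_i(x)=2g(i)/N^2$. We have $|\alpha'|=1/N$, $\alpha''=0$, $|\beta'|\le2/N$ and $|\beta''|=2/N^2$. Hence $|g'|\le3\pi/N$. Moreover, $g'$ is Lipschitz, and at all but finitely many points
\[
|g''|\;\le\;2\pi^2|\alpha'|^2+2\pi^2|\alpha'||\beta'|+2\pi^2|\beta'|^2+\pi|\beta''|
\;\le\;\frac{14\pi^2+2\pi}{N^2}\;\le\;\frac{145}{N^2}.
\]
The same two bounds apply to the first and second differences of $g$ at integers. The weights on $Y$ do not depend on $i$. Summing over the at most $8N^3$ vertices of $X$ gives
\[
\|\theta_{i+1}-\theta_i\|_1\le48\pi,
\qquad
\|\theta_{i+1}-2\theta_i+\theta_{i-1}\|_1\le\frac{2320}{N}.\qedhere
\]
\end{proof}

\subparagraph{The Rates.}
Let $T=16N^2$ and fix $|i|<N$. The linear function $f_i(p)=2ip_1-p_2$ satisfies
\begin{equation}\label{eq:convex}
f_i(d_j)-f_i(d_i)=-(i-j)^2 .
\end{equation}
Let $S_i=\{x\in X:\theta_{i+1}(x)>\theta_i(x)\}$. For $b\in\{0,1\}$ and $x\in X$, put $h^b(x)=f_i(x)+b\,\chi_{S_i}(x)$. Define
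\[
\mu_i^b(x)=\frac12+\frac{h^b(x)}{T}\quad(x\in X),
\qquad
\mu_i^b(y)=\frac12-\frac{h^b(y+d_i)}{T}\quad(y\in Y).
\]

\begin{lemma}\label{lem:rates}
The points $\mu_i^0,\mu_i^1$ lie in $P$ and satisfy (T2) and (T3).
\end{lemma}
\begin{proof}
On $X$ we have $|h^b|\le6N^2+1\le T/2$, so all coordinates of $\mu_i^b$ lie in $[0,1]$. For an edge of type $j$,
\[
\mu_i^b(y+d_j)+\mu_i^b(y)=1+\frac{h^b(y+d_j)-h^b(y+d_i)}{T}.
\]
If $j=i$, this equals $1$. If $j\ne i$, the numerator is at most $-(i-j)^2+1\le0$ by~\eqref{eq:convex}. Since $G_N$ is bipartite, it follows that $\mu_i^b\in P$.

For every $\mu\in P$,
\[
\ip{\theta_i}{\mu}=\sum_{y\in Y}\psi(y)\big(\mu(y+d_i)+\mu(y)\big)\le\sum_{y\in Y}\psi(y).
\]
Both $\mu_i^0$ and $\mu_i^1$ attain equality, which proves (T2).

Each coordinate of $T(\mu_i^1-\mu_i^0)$ lies in $\{-1,0,1\}$, and the restriction of this vector to $X$ is $\chi_{S_i}$. Since $\theta_{i+1}-\theta_i$ vanishes on $Y$,
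\[
T\ip{\theta_{i+1}-\theta_i}{\mu_i^1-\mu_i^0}=\sum_{x\in S_i}\big(\theta_{i+1}(x)-\theta_i(x)\big).
\]
By the choice of $S_i$, this sum is at least the corresponding sum over any other subset of $X$. Take the subset $\{x\in X:x_1\ge i+1+N/2\}$. On it, $\theta_{i+1}$ has total weight $\sum_{y:\,y_1\ge N/2}\psi(y)$ and $\theta_i$ has total weight $\sum_{y:\,y_1\ge N/2+1}\psi(y)$. The difference is
\[
\sum_{y\in Y:\,y_1=N/2}\psi(y)=\frac{2}{N^2}\sum_{k=0}^{N^2}\sin^2\!\left(\frac{\pi k}{N^2}\right)=1 .
\]
This proves (T3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bipartite}]
We may assume that $n\ge80$. Let $N$ be the largest even integer with $10N^3\le n$. By Lemmas~\ref{lem:smooth} and~\ref{lem:rates}, the graph $G_N$ has an $(N,2320)$-track. Lemma~\ref{lem:track} gives a lower bound of $\Omega(N)=\Omega(n^{1/3})$. To obtain exactly $n$ vertices, add isolated vertices that receive no tasks.
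\end{proof}

\section{Bounded-Degree Conflict Graphs}\label{sec:subcubic}

Let $m\ge2$ and $M=2^m$. We construct a graph of maximum degree three on $O(m\log m)$ vertices that has an $(M/2,O(1))$-track.

\subsection{Encoding a Parabola in Independent Sets}

\subparagraph{The Circuit.}
Consider a Boolean circuit whose inputs are the binary representations of three integers $s\in[0,2M)$, $U\in[0,M)$ and $U'\in[0,M^2)$. Write $t=s-M$. The circuit outputs
\[
Z=s+U\quad(m+2\text{ bits})
\qquad\text{and}\qquad
Z'=t^2+U'\quad(2m+1\text{ bits}).
\]
Two $m$-bit integers can be multiplied by a Boolean circuit of size $O(m\log m)$, by the result of Harvey and van der Hoeven~\cite{HvdH}. Hence our circuit can be built from $O(m\log m)$ two-input NAND gates. By making copies with double negations, we may assume that each wire feeds $O(1)$ gates. Here a \emph{wire} is an input bit or the output of a gate. The wires that carry the bits of $U,U',Z,Z'$ are called \emph{exposed}.

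\subparagraph{The Constraints.}
For each wire $x$, introduce three variables $x_1,x_2,x_3\in\mathbb{F}_2$, called its \emph{shares}. The \emph{value} of the wire is their sum. For each gate, with input wires $x,y$ and output wire $z$, introduce three further variables $r_1,r_2,r_3\in\mathbb{F}_2$ and the three \emph{gate constraints}
\begin{equation}\label{eq:gate}
z_j=1+x_jy_j+x_jy_{j+1}+x_{j+1}y_j+r_j+r_{j+1},
\qquad j=1,2,3,
\end{equation}
with indices modulo $3$. Apart from the constant term, this is the three-party multiplication rule used in~\cite{GMO}. Adding the three equations gives
\[
z_1+z_2+z_3=1+(x_1+x_2+x_3)(y_1+y_2+y_3).
\]
Thus, in every solution, the values of the wires form a correct evaluation of the circuit. For each exposed wire, we also add a \emph{reading constraint} on its three shares, which accepts all eight assignments.

\subparagraph{The Graph $H$.}
As in~\cite{FGLSS}, create one vertex for each constraint and each satisfying assignment of the variables in that constraint. Join two vertices if they disagree on a variable. The vertices of one constraint form a clique, and the system has a solution. Hence the maximum independent sets of $H$ contain one vertex per constraint and correspond to the solutions. For such a set $I$, let $t(I)$ be the integer $t$ that it encodes.

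Each constraint has $O(1)$ variables, and each variable occurs in $O(1)$ constraints. Therefore $H$ has $O(m\log m)$ vertices, and its maximum degree is at most an absolute constant $D$. It has no isolated vertices.

\begin{lemma}\label{lem:read}
There are $\alpha,\beta\in\R^{V(H)}$ with $\|\alpha\|_1\le20M$ such that every maximum independent set $I$ of $H$ satisfies $\ip{\alpha}{\chi_I}=t(I)+M$ and $\ip{\beta}{\chi_I}=t(I)^2$.
\end{lemma}
\begin{proof}
Each reading constraint has four vertices that give its wire the value $1$. Let $\alpha$ equal $2^k$ on these vertices for bit $k$ of $Z$, and $-2^k$ on these vertices for bit $k$ of $U$. Let $\alpha$ be zero elsewhere. Then $\ip{\alpha}{\chi_I}=Z-U=t(I)+M$, and $\|\alpha\|_1\le4(4M+M)$. Define $\beta$ in the same way from $Z'$ and $U'$.
\end{proof}

The next lemma shows that consecutive values of $t$ can be represented by nearly equal rates.

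\begin{lemma}\label{lem:hide}
For each integer $t\in[-M,M)$ there is a convex combination $\nu_t$ of indicator vectors of maximum independent sets $I$ of $H$ with $t(I)=t$, such that
\[
\|\nu_{t+1}-\nu_t\|_\infty\le 2/M\qquad\text{for }-M\le t<M-1 .
\]
\end{lemma}
\begin{proof}
Given $t$, draw a random solution as follows. Choose $U$ and $U'$ uniformly and independently. For each input wire, independently choose a uniform triple of shares with the correct sum. Choose the variables $r_j$ of all gates uniformly and independently. The remaining shares are determined by~\eqref{eq:gate}. Let $\nu_t$ be the expected indicator vector of the resulting independent set. A coordinate of $\nu_t$ is the probability that one constraint receives a particular assignment.

Condition on $U$ and $U'$. At each gate, the triple $(r_1+r_2,r_2+r_3,r_3+r_1)$ is uniform among the triples of sum zero, and is independent of the shares of all earlier wires. By induction in topological order, the triples of shares of distinct wires are independent, and each is uniform among the four triples with the correct sum. Any two entries of such a triple are independent uniform bits.

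A gate constraint contains two shares of each input wire, two variables $r_j,r_{j+1}$ that are independent of these shares, and the variable $z_j$, which is determined by the others. The distribution of its assignment therefore does not depend on $t$, $U$ or $U'$. This also holds if the two inputs of the gate are the same wire. So $\nu_t$ and $\nu_{t+1}$ agree on all vertices of gate constraints.

At a vertex of a reading constraint, $\nu_t$ is one quarter of the probability that the wire has the corresponding value. The distributions of $U$ and $U'$ do not depend on $t$. The integer $Z$ is uniform on $M$ consecutive integers, and this interval shifts by $1$ when $t$ increases by $1$. The integer $Z'$ is uniform on $M^2$ consecutive integers, and its interval shifts by $|2t+1|\le2M$. In each case the total variation distance is at most $2/M$, and the lemma follows.
\end{proof}

\subsection{A $2^{\Omega(n/\log n)}$ Lower Bound for Degree Three}

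\subparagraph{Reducing the Degree.}
We apply the standard vertex-splitting reduction. Replace each vertex $v$ of $H$, of degree $d=\deg(v)$, by a path
\[
v_1,\,v_1',\,v_2,\,v_2',\,\dots,\,v_{d-1}',\,v_d ,
\]
and attach the $k$th edge of $v$ to $v_k$. The resulting graph $G$ has maximum degree three and $O(m\log m)$ vertices. Define $\hat\alpha,\hat\beta\in\R^{V(G)}$ by giving every vertex on the path of $v$ the weights $\alpha_v$ and $\beta_v$. Then $\|\hat\alpha\|_1\le40DM$.

\begin{lemma}\label{lem:split}
There are constants $a_0,b_0$ such that every maximum independent set $J$ of $G$ has an integer $t(J)$ with
\[
\ip{\hat\alpha}{\chi_J}=a_0+t(J),
\qquad
\ip{\hat\beta}{\chi_J}=b_0+t(J)^2 .
\]
For each integer $t\in[-M,M)$ there is a convex combination $\hat\nu_t$ of indicator vectors of such sets with $t(J)=t$. These points satisfy $\|\hat\nu_{t+1}-\hat\nu_t\|_\infty\le2/M$ for $-M\le t<M-1$.
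\end{lemma}
\begin{proof}
An independent set $J$ of $G$ has at most $\deg(v)$ vertices on the path of $v$, with equality only if it contains every $v_k$. The vertices $v$ for which equality holds form an independent set $I$ of $H$. Hence
\[
|J|\le|I|+\sum_v(\deg(v)-1).
\]
Conversely, every independent set $I$ of $H$ has a \emph{lift} that attains this bound: take all $v_k$ for $v\in I$, and all $v_k'$ for $v\notin I$.

It follows that if $J$ is maximum, then so is $I$, and $J$ has exactly $\deg(v)-1+\chi_I(v)$ vertices on the path of $v$. Therefore
\[
\ip{\hat\alpha}{\chi_J}=\ip{\alpha}{\chi_I}+\sum_v\alpha_v(\deg(v)-1),
\]
and likewise for $\hat\beta$. The first statement follows from Lemma~\ref{lem:read}, with $t(J)=t(I)$.

Obtain $\hat\nu_t$ by lifting each set in the combination $\nu_t$. Its coordinates are $\nu_t(v)$ at $v_k$ and $1-\nu_t(v)$ at $v_k'$. The remaining statements follow from Lemma~\ref{lem:hide}.
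\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subcubic}]
We exhibit a track in $G$. Let $N=T=M/2$, and set
\[
\theta_i=\frac{(2i+1)\hat\alpha-\hat\beta}{M}+\Gamma\one,
\qquad
\mu_i^0=\hat\nu_i,
\qquad
\mu_i^1=\hat\nu_{i+1}.
\]
Here $\Gamma$ is chosen so large that, for all $|i|\le N$, every independent set of maximum $\theta_i$-weight has maximum cardinality.

The difference $\theta_{i+1}-\theta_i=2\hat\alpha/M$ does not depend on $i$ and has $\ell_1$-norm at most $80D$. So (T1) holds with $C=80D$.

By Lemma~\ref{lem:split}, the $\theta_i$-weight of a maximum independent set $J$ with $t(J)=t$ equals a term that does not depend on $J$, plus
\[
\frac{(2i+1)t-t^2}{M}=\frac{i(i+1)-(t-i)(t-i-1)}{M}.
\]
Over the integers, this expression is maximized at $t=i$ and at $t=i+1$. So (T2) holds.

Lemma~\ref{lem:split} also gives $T\|\mu_i^1-\mu_i^0\|_\infty\le1$ and
\[
T\ip{\theta_{i+1}-\theta_i}{\mu_i^1-\mu_i^0}=\ip{\hat\alpha}{\hat\nu_{i+1}-\hat\nu_i}=1 .
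\]
So (T3) holds.

By Lemma~\ref{lem:track}, every online algorithm on $G$ has ratio $\Omega(M)=\Omega(2^m)$. Given a large $n$, we can choose $m=\Omega(n/\log n)$ so that $G$ has at most $n$ vertices. Adding isolated vertices completes the proof.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:doubling}}\label{app:doubling}

\begin{proof}
Divide the tasks into consecutive phases. Each phase has a guess $B$ and runs a fresh copy of the algorithm for $B$ on the tasks of that phase only. Work left over from earlier phases stays in the buffers. The first guess is the size of the first task.

When a task arrives, compute the optimal cost of this task together with the tasks of the current phase. If it is at most $B$, add the task to the phase. Otherwise, start a new phase with this task. Its guess is the smallest number of the form $2^jB$, with $j\ge1$, that is at least the size of the task.

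Every guess is less than $2\,\OPT_\sigma$. This is clear for the first guess. For a later guess with $j=1$, a subsequence of $\sigma$ has optimal cost greater than $B$, so $B<\OPT_\sigma$. For a later guess with $j>1$, the number $2^{j-1}B$ is smaller than the size of a task, which is at most $\OPT_\sigma$.

The tasks of a phase with guess $B$ have optimal cost at most $B$. They therefore never contribute more than $\rho B$ to any buffer. The guesses at least double from one phase to the next, so their sum is less than $4\,\OPT_\sigma$. The cost of the algorithm is thus at most $4\rho\cdot\OPT_\sigma$.
\end{proof}

\end{document}
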